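# Sum Rules for Higgs Messengers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Messengers of supersymmetry breaking that have Yukawa couplings to matter generate sfermion masses at one loop. For $n$ messenger pairs these masses are encoded in a Hermitian $n\times n$ matrix, and we determine exactly which matrices occur. For arbitrary mass and $F$-term matrices the trace is negative, to all orders in $F\neq0$, and every Hermitian matrix of negative trace is realized. Two further sum rules give necessary and sufficient conditions for the masses to cancel at order $F^2$. One of them proves that only minimal gauge mediation achieves the cancellation for all couplings to two massive messengers. It is nevertheless not the only solution of the $A/m^2$ problem: $U(n)$-symmetric couplings to lighter partners suppress the one-loop mass for every messenger sector and leave the $A$-term intact.

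## 1 Introduction

Two facts guide the use of Yukawa couplings between matter and messengers. One is that the one-loop sfermion mass-squared is negative. The other is that it cancels at leading order in supersymmetry (SUSY) breaking. Both were found in minimal gauge mediation (MGM), where a single spurion supplies every mass [1, 2, 3], and both can fail when messengers mix. In this paper we determine what is left of them in a general messenger sector.

Evans, Sudano and Yanagida [4] computed the one-loop mass for any set of doublets with a Hermitian $F$-term matrix, building on [5], and observed that it can be positive in a model with two pairs. Related general formulas appear in [6, 7], but none of these expressions displays the sign. The closest work to ours is that of Pérez, Ramond and Zhang [8]. In a two-pair model with an $S_3$ family symmetry, they found through expansions and plots that the two families receive opposite masses at leading order and that one mass is always negative. They also showed that the leading order cancels if the mass and $F$-term matrices commute.

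The cancellation is important because a coupling that generates a one-loop $A$-term usually generates a one-loop mass-squared too. Craig, Knapen, Shih and Zhao [9] named this the $A/m^2$ problem and showed that MGM avoids it. MGM has since been described as the unique weakly coupled solution with spurions [10, 11], although the argument for uniqueness is one of genericity.

We will show that the one-loop masses obey an exact negative sum rule, and that they obey no other universal constraint. We will then classify the couplings for which the two facts above hold in every messenger sector, and the messenger sectors in which the cancellation holds for every coupling. This turns the uniqueness of MGM into a theorem with definite hypotheses. It also leads to a symmetry-protected solution of the $A/m^2$ problem that places no condition on the form of the messenger mass matrix.

## 2 Simple Messenger Models

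Two simple cases already display the general pattern. Their formulas follow from section 3 and the appendix.

### 2.1 A Single Pair

Take $W=X\Phi\tilde\Phi+Y\Phi Qu$ with $X=M+\theta^2F$. The one-loop mass is the known result [2, 4]

$$
m_u^2=\frac{d\,|Y|^2}{16\pi^2}\,M^2\sigma\!\left(\frac{|F|}{M^2}\right),\qquad 
\sigma(x)=\tfrac12\left[(2+x)\ln(1+x)+(2-x)\ln(1-x)\right]=-\frac{x^4}{6}+\dots \tag{2.1}
$$

Here $d$ counts the gauge components in the loop. It is 2 for $u$, and 1 in the corresponding formula for $Q$.

### 2.2 Nearly Degenerate Pairs

With $n$ pairs, $Y$ becomes a vector and $M^2\sigma$ becomes a Hermitian matrix $\Sigma$. In units of the common mass, let $M=1+\epsilon^2m$ and $F=\epsilon f$, with $m$ and $f$ Hermitian. Appendix A.2 gives

$$
\Sigma=-\frac{\epsilon^4}{6}\Big(f^4+[f,[f,m]]\Big)+{\cal O}(\epsilon^6). \tag{2.2}
$$

Two features of this expression will persist.

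1. The commutator term, which is of order $F^2$, is traceless. The trace of $\Sigma$ is therefore negative and of order $F^4$.
2. The commutator term has eigenvalues of both signs unless $[f,m]=0$. A fractional mass splitting of order $F^2/M^4$ is enough to reverse the sign of a sfermion mass.

## 3 General Messengers

We now consider

$$
W=X_{ij}\Phi_i\tilde\Phi_j+Y_{ic}\Phi_iQ_cu,\qquad X=M+\theta^2F, \tag{3.1}
$$

where $M$ and $F$ are arbitrary complex $n\times n$ matrices. In the basis $(\phi^*,\tilde\phi)$, whose blocks we label $L$ and $R$, the scalar mass matrix is

$$
{\cal M}^2=\begin{pmatrix}MM^\dagger&F\\F^\dagger&M^\dagger M\end{pmatrix}. \tag{3.2}
$$

Our only assumption is stability, ${\cal M}^2>0$. Massless Higgs doublets may be present as well. The absence of tachyons forces $F$ to annihilate the left and right null vectors of $M$, so such doublets do not contribute.

Let $s$ be the squared Euclidean loop momentum. Define $G_L=(s+MM^\dagger)^{-1}$ and $G_R=(s+M^\dagger M)^{-1}$, and let $D_L$ and $D_R$ be the diagonal blocks of $(s+{\cal M}^2)^{-1}$. The one-loop mass, derived in appendix A.1, is

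$$
m_u^2=\frac{d}{16\pi^2}\operatorname{Tr}\rho\,\Sigma,\qquad \rho\equiv YY^\dagger, \tag{3.3}
$$

$$
\begin{aligned}
\Sigma&=\int_0^\infty ds\,\Big[s(D_L-G_L)-M(D_R-G_R)M^\dagger\Big]\\
&=({\cal M}^2\ln{\cal M}^2)_{LL}+M(\ln{\cal M}^2)_{RR}M^\dagger-2MM^\dagger\ln MM^\dagger .
\end{aligned} \tag{3.4}
$$

For Hermitian $M$ and $F$, the diagonal blocks of a function $\varphi({\cal M}^2)$ equal $\frac12\sum_\pm\varphi(M^2\pm F)$, and (3.4) reduces to the result of [4].

The matrix $\Sigma$ is real-analytic on the stable region and even in $F$. For unitary $U,V$ and $c>0$ it satisfies

$$
\Sigma(cUMV,\,c^2UFV)=c^2\,U\,\Sigma(M,F)\,U^\dagger. \tag{3.5}
$$

Unless stated otherwise, components refer to a basis with $M={\rm diag}(M_i)$ and $M_i>0$. We write $G_i=(s+M_i^2)^{-1}$ and $\Lambda_i=F_{ii}/M_i$.

### 3.1 An Exact Sum Rule

Define $K(s)=G_L^{1/2}FG_RF^\dagger G_L^{1/2}$. Stability makes the Schur complement $G_L^{-1}-FG_RF^\dagger$ positive, so the eigenvalues of $K$ lie in $[0,1)$.

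**Result 1.** *In every stable messenger sector,*

$$
\operatorname{Tr}\Sigma=-\sum_{p=2}^\infty\Big(1-\frac1p\Big)\int_0^\infty ds\,\operatorname{Tr}K^p\;\le\;\sum_iM_i^2\,\sigma\!\left(\frac{|F_{ii}|}{M_i^2}\right), \tag{3.6}
$$

*with equality exactly when $F$ is diagonal. The trace has no term of order $F^2$. For $F\ne0$, each of the orders $F^4,F^6,\dots$ is strictly negative.*

To derive this, introduce

$$
\ell(s)=\ln\det(1-K)=\ln\det(s+{\cal M}^2)+\ln\det G_L+\ln\det G_R .
$$

Its derivative is $\ell'=\operatorname{Tr}(D_L-G_L)+\operatorname{Tr}(D_R-G_R)$. Block inversion gives $D_R=G_R^{1/2}(1-\tilde K)^{-1}G_R^{1/2}$, where $\tilde K=G_R^{1/2}F^\dagger G_LFG_R^{1/2}$ has the same eigenvalues as $K$. Writing $M^\dagger M=G_R^{-1}-s$, we obtain

$$
\operatorname{Tr}\Big[s(D_L-G_L)-M(D_R-G_R)M^\dagger\Big]=s\,\ell'-\operatorname{Tr}\frac{K}{1-K}. \tag{3.7}
$$

The function $\ell$ is finite at $s=0$ and falls as $s^{-2}$, so we can integrate by parts without boundary terms:

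$$
\operatorname{Tr}\Sigma=-\int_0^\infty ds\,\operatorname{Tr}\left[\frac{K}{1-K}+\ln(1-K)\right]. \tag{3.8}
$$

The power series of the bracket has non-negative terms and may be integrated term by term. This gives the equality in (3.6).

For the inequality, convexity gives

$$
(K^p)_{ii}\ge (K_{ii})^p=\Big(\sum_k|F_{ik}|^2G_iG_k\Big)^p\ge\big(|F_{ii}|^2G_i^2\big)^p .
$$

The right side is the value of $K^p$ for an isolated pair with parameters $(M_i,F_{ii})$, whose series sums to $M_i^2\sigma(|F_{ii}|/M_i^2)$. The last step is strict for some $i$ unless $F$ is diagonal. Thus off-diagonal $F$-terms can only lower the trace.

### 3.2 The Range of the One-Loop Masses

The sign of the trace turns out to be the only restriction on $\Sigma$.

**Result 2.** *A Hermitian $n\times n$ matrix $\Sigma_*$ arises from a stable sector of $n$ pairs with $F\neq0$ if and only if $\operatorname{Tr}\Sigma_*<0$. The sector can be chosen with $M$ positive and $F$ Hermitian, and with $F/M^2$ and the fractional mass splittings arbitrarily small.*

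Necessity is Result 1. If $\Sigma_*$ is a negative multiple of the identity, $n$ copies of (2.1) suffice.

Otherwise we use Horn's theorem [12]. It states that a real vector is the diagonal of $\Sigma_*$ in some orthonormal basis if its entries sum to $\operatorname{Tr}\Sigma_*$ and, for each $k<n$, its $k$ largest entries sum to no more than the $k$ largest eigenvalues. The constant vector with entries $\operatorname{Tr}\Sigma_*/n$ satisfies these inequalities strictly, so its small traceless perturbations satisfy them too. By (3.5), we may therefore assume that the diagonal entries of $\Sigma_*$ are negative and pairwise distinct.

In this basis let $f={\rm diag}(f_i)$ be real, and let $m$ be Hermitian with zero diagonal. Together they contain $n^2$ real parameters. By (2.2), the function $R(\epsilon,f,m)=\epsilon^{-4}\Sigma(1+\epsilon^2m,\epsilon f)$ extends analytically to $\epsilon=0$, where

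$$
R_{ii}=-\tfrac16f_i^4,\qquad R_{ij}=-\tfrac16(f_i-f_j)^2m_{ij}\quad(i\ne j). \tag{3.9}
$$

At $\epsilon=0$, the equation $R=\Sigma_*$ is solved by

$$
f_i=(-6\Sigma_{*ii})^{1/4},\qquad m_{ij}=-\frac{6\Sigma_{*ij}}{(f_i-f_j)^2}.
$$

The Jacobian of (3.9) with respect to $(f,m)$ is triangular. It is invertible at this point because the $f_i$ are non-zero and distinct. The implicit function theorem then supplies an exact solution of $R=\Sigma_*$ for every sufficiently small $\epsilon$, and such a sector is stable. Rescaling by $c=\epsilon^{-2}$ in (3.5) completes the proof.

We can now identify the couplings for which the lessons of MGM are reliable. *For $\rho\neq0$, the following are equivalent.*

1. *$\rho$ is proportional to the identity.*
2. *$m_u^2\le0$ in every stable messenger sector.*
3. *$m_u^2$ vanishes at order $F^2$ in every stable messenger sector.*

The first statement implies the other two by Result 1. If it fails, choose a Hermitian $f$ with $[f,\rho]\ne0$ and set $m=-\kappa\rho$ in (2.2). Then

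$$
\operatorname{Tr}\rho\Sigma=\frac{\epsilon^4}6\Big(\kappa\,\|[f,\rho]\|^2-\operatorname{Tr}\rho f^4\Big)+{\cal O}(\epsilon^6),\qquad \|C\|^2\equiv\operatorname{Tr}C^\dagger C .
$$

The $F^2$ term is non-zero, and for large $\kappa$ and small $\epsilon$ the total is positive.

For other couplings, the ordering of the masses gives a further constraint. *If $M$ is positive, $F$ is Hermitian, and only the heaviest eigenspace of $M$ couples to matter, then $m_u^2\le0$ to all orders in $F$.* This is proved in appendix A.3.

### 3.3 Cancellation at Leading Order

We next fix the messengers and ask when the $F^2$ term, $\Sigma^{(2)}$, vanishes. Call a sector *aligned* if unitary rotations of $\Phi$ and $\tilde\Phi$ make $M$ and $F$ diagonal together.

The answer involves the other one-loop source of sfermion masses, the hypercharge $D$-term. The sector's contribution to it is proportional to

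$$
\xi=\int_0^\infty s\,ds\,\operatorname{Tr}(D_L-D_R),
$$

which vanishes if there is a messenger parity exchanging $\Phi$ and $\tilde\Phi$ [1, 13].

**Result 3.** *With $t_{ik}=\ln(M_k^2/M_i^2)$ and $P(t)=e^t(t^2-4t+6)-2t-6$,*

$$
\operatorname{Tr}\big(\Sigma^{(2)}\ln MM^\dagger\big)+3\xi^{(2)}=-\sum_{M_i\neq M_k}\frac{|F_{ik}|^2}{M_i^2}\,\frac{P(t_{ik})}{(e^{t_{ik}}-1)^2}\le0 . \tag{3.10}
$$

*The quantities $\Sigma^{(2)}$ and $\xi^{(2)}$ both vanish if and only if the sector is aligned.*

The unit of mass in the logarithm drops out because $\Sigma^{(2)}$ is traceless. Expanding (3.4) gives

$$
\Sigma^{(2)}=\int_0^\infty ds\,\Big[s\,G_LFG_RF^\dagger G_L-MG_RF^\dagger G_LFG_RM^\dagger\Big]. \tag{3.11}
$$

With $t=t_{ik}$, the integrals needed for the diagonal entries are

$$
\begin{aligned}
I_{ik}&\equiv\int_0^\infty s\,ds\,G_i^2G_k=\frac{te^t-e^t+1}{M_i^2(e^t-1)^2},\\
I_{ki}&=M_i^2\int_0^\infty ds\,G_i^2G_k=\frac{e^t-1-t}{M_i^2(e^t-1)^2}.
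\end{aligned} \tag{3.12}
$$

Both equal $1/(2M_i^2)$ at $t=0$. Hence

$$
\Sigma^{(2)}_{ii}=\sum_k\big(|F_{ik}|^2I_{ik}-|F_{ki}|^2I_{ki}\big),\qquad 
\xi^{(2)}=\sum_{i,k}|F_{ik}|^2(I_{ik}-I_{ki}). \tag{3.13}
$$

The second formula agrees with that of Dimopoulos and Giudice [13].

The left side of (3.10) is now $-\sum_{i,k}|F_{ik}|^2[(t_{ik}-3)I_{ik}+3I_{ki}]$, and (3.12) turns this into the right side. Since $P(0)=P'(0)=0$ and $P''=t^2e^t$, we have $P(t)>0$ for $t\neq0$.

If $\Sigma^{(2)}=0$ and $\xi^{(2)}=0$, it follows that $F$ connects only degenerate messengers. In a degenerate block of mass $M_i$, (3.11) equals $[F,F^\dagger]/(2M_i^2)$. Each block of $F$ is therefore normal, and it can be diagonalized by a unitary rotation that preserves $M$. The converse follows at once from (3.11) and (3.13).

In particular, in any sector with messenger parity that is not aligned, $\Sigma^{(2)}$ has both a positive and a negative eigenvalue.

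The condition on $\xi$ cannot be dropped. Take $n=2$, $M_1\ne M_2$, and an off-diagonal $F$ with $|F_{12}|^2I_{12}=|F_{21}|^2I_{21}\neq0$. This sector is not aligned. Yet (3.11) is diagonal for it, and vanishes by (3.13).

### 3.4 Couplings to Two Messengers

The $A/m^2$ problem was first posed for couplings of one light field to two messengers [9]. Consider two distinct stable sectors and

$$
W=X_{ij}\Phi_i\tilde\Phi_j+X'_{ab}\Phi'_a\tilde\Phi'_b+\lambda_{ia}\,q\,\Phi_i\Phi'_a . \tag{3.14}
$$

At order $F^2$ the one-loop mass $m_q^2$ is a Hermitian form in $\lambda$. Let $\cal T$ be its trace, that is, the sum of its values on an orthonormal basis of coupling matrices. Set $h_i=M_i^2G_i^2$ and $h=\sum_ih_i$, with primes denoting the second sector.

**Result 4.** *The trace is a sum of squares,*

$$
{\cal T}=\frac{d}{16\pi^2}\int_0^\infty s\,ds\Big[\sum_{i,a}h_ih'_a|\Lambda_i-\Lambda'_a|^2+h'\sum_{i\ne k}|F_{ik}|^2G_iG_k+h\sum_{a\ne b}|F'_{ab}|^2G'_aG'_b\Big]. \tag{3.15}
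$$

*The $F^2$ term of $m_q^2$ vanishes for all $\lambda$ if and only if $F=\Lambda M$ and $F'=\Lambda M'$ with a common $\Lambda$. In every other case it is positive for some $\lambda$.*

Equation (3.15) is derived in appendix A.4, which also recovers the known cancellation in MGM. All the weights in (3.15) are positive. Hence ${\cal T}>0$ unless $F$ and $F'$ are diagonal and all the $\Lambda_i$ and $\Lambda'_a$ coincide, which proves the remaining statements. For one pair in each sector, (3.15) reproduces the positive mass given in eqs. (3.6) and (3.10) of [14].

## 4 Not-So-Minimal Models

### 4.1 Mixed Higgs Messengers

Suppose that the doublets $\Phi_i$ form an irreducible representation of a family group which the Yukawa couplings respect. By Schur's lemma, the sum of $\rho$ over the families of $u$ is proportional to the identity. By Result 1, the one-loop masses of the families then sum to zero at order $F^2$, and to a negative number in the full result. The negative mass seen in the $S_3$ model of [8] thus appears for every family group, every irreducible Higgs multiplet, and every stable choice of spurions with $F\neq0$.

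When only one doublet couples to matter, the mass can be positive. The mixed model of [4] has

$$
X=\begin{pmatrix}0&T\\T&S\end{pmatrix},\qquad T=M_T(1+\theta^2\Lambda_T),\qquad S=M_S(1+\theta^2\Lambda_S), \tag{4.1}
$$

and the stop mass shift is proportional to $\Sigma_{11}$. Put $|M_S/M_T|=2\sinh\eta$ and $\tau=\tanh\eta$. Appendix A.2 gives

$$
\Sigma^{(2)}_{11}=\tfrac12|\Lambda_S-\Lambda_T|^2\,\tau(1-\tau^2)\big[\eta(3\tau^2-1)-3\tau\big]. \tag{4.2}
$$

For $\Lambda_T=0$, the limits $M_S\gg M_T$ and $M_S=M_T$ match eqs. (3.23) and (3.25) of [8], read in units of $1/32\pi^2$.

The bracket is positive exactly when $3\tau^2>1$ and $\eta>3\tau/(3\tau^2-1)$. The last expression decreases with $\eta$, so the sign changes only once. The change occurs between $\eta=1.70$ and $\eta=1.75$, at $|M_S/M_T|\approx5.4$. For small SUSY breaking and $\Lambda_S\ne\Lambda_T$, the stop is therefore lifted above this ratio and lowered below it. When a scalar is tuned to be light, as in the scans of [4], the full expression (3.4) is required.

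### 4.2 A-terms Without Minimal Gauge Mediation

Result 4 concerns exact cancellation, whereas the $A/m^2$ problem only requires $|m^2|\lesssim|A|^2$. Result 1 shows how to arrange this for an arbitrary $X$. Take

$$
W=X_{ij}\Phi_i\tilde\Phi_j+\lambda H_u\Phi_i\Psi_i+M_\Psi\Psi_i\tilde\Psi_i , \tag{4.3}
$$

where the $\Psi_i$ and $\tilde\Psi_i$ are singlets lighter than the doublets, and $\lambda$ and $M_\Psi$ are real. The last two terms have a $U(n)$ symmetry, which enforces $\rho=\lambda^2\mathbb 1$. It is broken only by the mass matrix $X$, so this form of the couplings is technically natural.

A mass for the partner field multiplies the integrand of (3.4) by $s/(s+M_\Psi^2)$, as shown in appendix A.1. Using (3.7) and integrating by parts, we find to all orders in $F$

$$
m_{H_u}^2=\frac{\lambda^2}{16\pi^2}\sum_{p\ge1}\int_0^\infty\frac{s\,ds}{s+M_\Psi^2}\left[\frac{M_\Psi^2}{p\,(s+M_\Psi^2)}-\Big(1-\frac1p\Big)\right]\operatorname{Tr}K^p . \tag{4.4}
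$$

For $p\ge2$ the bracket lies between $-(1-1/p)$ and $0$. The $p=1$ term is non-negative. To bound it, let $\bar M$ be the largest of the $M_i$, and use

$$
\frac{s}{s+M_\Psi^2}\le1,\qquad \operatorname{Tr}K\le\|M^{-1}FM^{-1}\|^2\,\frac{\bar M^2}{s+\bar M^2}.
$$

The outcome is

$$
\operatorname{Tr}\Sigma\;\le\;\frac{16\pi^2}{\lambda^2}\,m_{H_u}^2\;\le\;M_\Psi^2\,\|M^{-1}FM^{-1}\|^2\,\frac{\ln(\bar M^2/M_\Psi^2)}{1-M_\Psi^2/\bar M^2}. \tag{4.5}
$$

The lower bound is of order $F^4$, and the upper bound vanishes as $M_\Psi\to0$.

The $A$-term suffers no such suppression. At leading order in $F$, appendix A.4 gives

$$
A=-\frac{\lambda^2}{16\pi^2}\sum_i\Lambda_i\int_0^\infty\frac{s\,ds}{s+M_\Psi^2}\,h_i\;\longrightarrow\;-\frac{\lambda^2}{16\pi^2}\operatorname{Tr}M^{-1}F\qquad(M_\Psi\to0). \tag{4.6}
$$

In this limit the Higgs wave function depends on $X$ only through $\det X$. The same is true of the gauge couplings, which is why this trace also fixes the gaugino masses [13, 15].

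For doublet masses of order $M$, with $F\sim\Lambda M$ and $\operatorname{Tr}M^{-1}F\sim\Lambda$, the one-loop mass obeys

$$
\frac{|m_{H_u}^2|}{|A|^2}\lesssim\frac{16\pi^2}{\lambda^2}\left[\frac{M_\Psi^2}{M^2}\ln\frac{M^2}{M_\Psi^2}+\frac{\Lambda^2}{M^2}\right]. \tag{4.7}
$$

The $\Psi$ scalars do receive one-loop masses-squared of order $\lambda^2\Lambda^2/16\pi^2$, but they are not tachyonic if $M_\Psi\gg\lambda\Lambda/4\pi$. The two requirements are compatible. For $\lambda\sim1$, $M_\Psi\sim\Lambda\sim10^5$ GeV and $M\sim10^8$ GeV, the right side of (4.7) is a few times $10^{-3}$.

As an example, take $X$ from (4.1) with $\Lambda_S=0$. There is then one spurion and one explicit doublet mass, so the model belongs to the class considered in [9]. For real parameters it has a messenger parity. After exchanging $\tilde\Phi_1$ and $\tilde\Phi_2$, the coupling to $T$ is $U(2)$ invariant, and only $M_S$ breaks the symmetry. The sector is neither minimal nor aligned, and by (4.2) a coupling to $\Phi_1$ alone would generically produce the $A/m^2$ problem. With the couplings (4.3) the problem is absent, while $A\simeq-2\lambda^2\Lambda_T/16\pi^2$.

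## 5 Final Remarks

The authors of [4] asked for necessary conditions on Higgs messengers and their couplings. For the one-loop sfermion masses we have found conditions that are also sufficient. The matrix $\Sigma$ can be any Hermitian matrix of negative trace. Its leading term drops out for every messenger sector precisely when $YY^\dagger\propto\mathbb 1$. Given a messenger parity, it drops out for every coupling precisely when the sector is aligned. Demanding the same of all couplings to two massive messengers leaves only MGM.

These statements hold at one loop, with SUSY breaking entering through $F$-terms in the messenger mass matrix. Results 1 and 2 and the bound (4.5) are exact in $F$, while Results 3 and 4 concern order $F^2$. They do not exclude a tuned cancellation for one particular coupling.

We have not computed the two-loop spectrum of (4.3) or studied its electroweak vacuum. In particular, the two-loop term $|A|^2$ in $m_{H_u}^2$, known as the little $A/m^2$ problem [9], is still present. The construction does allow large $A$-terms to be generated by the non-minimal messenger sectors of [15], and the resulting spectra deserve study.

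## A Loop Calculations

### A.1 The One-Loop Mass

To cover section 4.2 as well, give the $Q_c$ a common Dirac mass $M_\Psi$ with partners $\tilde Q_c$. In a constant background $u$, the supersymmetric mass matrix and the $F$-term matrix are

$$
\mathbb M=\begin{pmatrix}M&uY\\0&M_\Psi\end{pmatrix},\qquad\mathbb F=\begin{pmatrix}F&0\\0&0\end{pmatrix},
$$

with rows $(\Phi,\tilde Q)$ and columns $(\tilde\Phi,Q)$. The one-loop potential is

$$
V=\frac d{16\pi^2}\int_0^\infty s\,ds\left[\ln\det\begin{pmatrix}s+\mathbb M\mathbb M^\dagger&\mathbb F\\\mathbb F^\dagger&s+\mathbb M^\dagger\mathbb M\end{pmatrix}-\ln\det(s+\mathbb M\mathbb M^\dagger)-\ln\det(s+\mathbb M^\dagger\mathbb M)\right]. \tag{A.1}
$$

The $|u|^2$ term of the integrand is the sum of the two-point diagrams at zero external momentum.

Eliminate the $Q$ and $\tilde Q$ blocks by taking Schur complements. Their own determinants cancel among the three terms. To order $|u|^2$, what remains is the replacement

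$$
G_L^{-1}\to G_L^{-1}+\frac{s\,|u|^2\rho}{s+M_\Psi^2},\qquad G_R^{-1}\to G_R^{-1}-\frac{|u|^2M^\dagger\rho M}{s+M_\Psi^2}.
$$

Using $\delta\ln\det C=\operatorname{Tr}C^{-1}\delta C$, we find

$$
m_u^2=\frac d{16\pi^2}\int_0^\infty\frac{s\,ds}{s+M_\Psi^2}\operatorname{Tr}\rho\Big[s(D_L-G_L)-M(D_R-G_R)M^\dagger\Big]. \tag{A.2}
$$

The integral converges, because the differences

$$
D_L-G_L=G_LFD_RF^\dagger G_L,\qquad D_R-G_R=G_RF^\dagger D_LFG_R \tag{A.3}
$$

fall as $s^{-3}$. Setting $M_\Psi=0$ gives the first line of (3.4). For the second line, introduce a cutoff $s_0\to\infty$ and use

$$
\int_0^{s_0}\frac{s\,ds}{s+x}\to s_0+x\ln\frac{x}{s_0},\qquad\int_0^{s_0}\frac{ds}{s+x}\to-\ln\frac{x}{s_0}.
$$

The cutoff cancels because $({\cal M}^2)_{LL}=MM^\dagger$.

### A.2 Expansions

For Hermitian $F$ and $M_i=1+\mu_i$, equation (3.11) reads $\Sigma^{(2)}_{ij}=\sum_kF_{ik}F_{kj}c_{ijk}$, where

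$$
c_{ijk}=\int_0^\infty ds\,(s-M_iM_j)G_iG_jG_k=\frac{2\mu_k-\mu_i-\mu_j}6+{\cal O}(\mu^2).
$$

Here we used

$$
\int_0^\infty\frac{(s-1)\,ds}{(s+1)^3}=0,\qquad\int_0^\infty\frac{ds}{(s+1)^3}=\frac12,\qquad\int_0^\infty\frac{(s-1)\,ds}{(s+1)^4}=-\frac16 .
$$

This gives the double commutator in (2.2). At $M=1$ a Hermitian $F$ can be diagonalized, so the quartic term is $-F^4/6$ by (2.1). The remaining terms are of order $F^2\mu^2$, $F^4\mu$ and $F^6$, all of which are ${\cal O}(\epsilon^6)$.

For (4.2) we use analytic continuation in the spurion [3]. Let $X(z)=M+zF$, and let $\partial$ and $\bar\partial$ denote derivatives with respect to $z$ and $\bar z$ at $z=0$. The relations $G_LM=MG_R$ and $M^\dagger G_LM=1-sG_R$ give

$$
\partial\bar\partial\ln\det(s+XX^\dagger)=s\operatorname{Tr}G_LFG_RF^\dagger=s\operatorname{Tr}K, \tag{A.4}
$$

$$
\partial\bar\partial\,(s+XX^\dagger)^{-1}=-s\,G_LFG_RF^\dagger G_L+MG_RF^\dagger G_LFG_RM^\dagger . \tag{A.5}
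$$

Integrating (A.5) and comparing with (3.11) shows that $\Sigma^{(2)}=\partial\bar\partial\ln XX^\dagger$.

In the model (4.1), write $X=Tx$ with $x=\begin{pmatrix}0&1\\1&w\end{pmatrix}$ and $w=S/T$. The term $\ln|T|^2$ is harmonic and drops out. With $|w|=2\sinh\eta$, the eigenvalues of $xx^\dagger$ are $e^{\pm2\eta}$, so

$$
\ln xx^\dagger=\frac{2\eta}{\sinh2\eta}\,(xx^\dagger-\cosh2\eta),\qquad(\ln xx^\dagger)_{11}=-2\eta\tau .
$$

On functions of $|w|$ we have $\partial\bar\partial=\frac14|\Lambda_S-\Lambda_T|^2(\tau\,d/d\eta)^2$. Applying this to $-2\eta\tau$ gives (4.2).

### A.3 The Heaviest Messenger

Let $M$ be positive and $F$ Hermitian, so that $D_L=D_R\equiv D$ with

$$
D(s)^{-1}=s+M^2-F(s+M^2)^{-1}F .
$$

Choose units in which the largest eigenvalue of $M$ is 1. Let $My=y$ and $v=Fy$. Using (A.3), and substituting $s\to1/s$ on $(0,1)$, we obtain

$$
y^\dagger\Sigma y=\int_0^\infty ds\,\frac{s-1}{(s+1)^2}\,v^\dagger D(s)v=\int_1^\infty ds\,\frac{s-1}{(s+1)^2}\,v^\dagger\Big[D(s)-\frac1sD(1/s)\Big]v .
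$$

For $s\ge1$,

$$
D(s)^{-1}-sD(1/s)^{-1}=(s-1)(1-M^2)+F\left[\frac{s^2}{1+sM^2}-\frac1{s+M^2}\right]F\ge0 .
$$

Inversion reverses the order of positive matrices, so $D(s)\le D(1/s)/s$ and $y^\dagger\Sigma y\le0$. Summing over the columns of $Y$ gives $m_u^2\le0$.

### A.4 Two Massive Sectors

For (3.14), the potential is (A.1) with

$$
\mathbb X(z)=\mathbb M+z\mathbb F=\begin{pmatrix}X(z)&q\lambda\\0&X'(z)^T\end{pmatrix}.
$$

By (A.4), its $F^2$ term is $-\partial\bar\partial$ of the usual one-loop Kähler potential [16],

$$
\frac d{16\pi^2}\int ds\,\ln\det(1+\mathbb X\mathbb X^\dagger/s).
$$

Applying (A.4) again, now with $q$ in place of $z$, extracts the coefficient of $|q|^2$:

$$
\delta Z=\frac d{16\pi^2}\int s\,ds\,\operatorname{Tr}\Big[\lambda^\dagger(s+XX^\dagger)^{-1}\lambda\,\big((s+X'X'^\dagger)^{-1}\big)^T\Big]. \tag{A.6}
$$

The soft terms are $A=\partial\,\delta Z$ and $m_q^2=-\partial\bar\partial\,\delta Z$. The logarithmic divergence of $\delta Z$ does not depend on $z$, so both are finite.

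In MGM every mass is multiplied by $1+\Lambda z$. Rescaling $s$ then shows that $\delta Z$ depends on $z$ only through a multiple of $\ln|1+\Lambda z|^2$, so $m_q^2=0$ at this order [3].

In general, summing (A.6) over an orthonormal basis of couplings gives

$$
{\cal T}=-\frac d{16\pi^2}\int_0^\infty s\,ds\;\partial\bar\partial(gg'),\qquad g=\operatorname{Tr}(s+XX^\dagger)^{-1},
$$

with $g'$ defined likewise for the second sector. At $z=0$ we have

$$
\partial\bar\partial g=\partial_s(s\operatorname{Tr}K),\qquad\partial g=-\sum_i\Lambda_ih_i,\qquad\partial_s(sg)=h, \tag{A.7}
$$

where the first relation is the $s$ derivative of (A.4). We integrate the terms containing $\partial\bar\partial g$ and $\partial\bar\partial g'$ by parts. The boundary terms vanish, leaving

$$
{\cal T}=\frac d{16\pi^2}\int_0^\infty s\,ds\,\Big[h'\operatorname{Tr}K+h\operatorname{Tr}K'-2\,{\rm Re}\sum_{i,a}h_ih'_a\Lambda_i\Lambda_a'^*\Big].
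$$

Inserting $\operatorname{Tr}K=\sum_i|\Lambda_i|^2h_i+\sum_{i\ne k}|F_{ik}|^2G_iG_k$ and its primed counterpart completes the squares and gives (3.15).

Finally, for the model (4.3), equation (A.6) becomes

$$
\delta Z=\frac{\lambda^2}{16\pi^2}\int\frac{s\,ds}{s+M_\Psi^2}\,g .
$$

The second relation in (A.7), together with $\int_0^\infty h_i\,ds=1$, then gives (4.6).
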